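\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{corollary}[theorem]{\bf Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{remark}[theorem]{\bf Remark}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\ox}{\otimes}
\newcommand{\lra}{\longrightarrow}
\newcommand{\tC}{\widetilde C}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
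\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\codim}{\operatorname{codim}}

\begin{document}
\title{Log Fano blow-ups of projective space along curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E30, 14H51, 14H60, 14J45}
\keywords{Blow-ups, varieties of Fano type, Waldschmidt constants, stable pairs, coherent systems}
\maketitle

\hfill\begin{minipage}[t]{220pt}\scriptsize
Caminante, no hay camino, se hace camino al andar. (A. Machado, {\em Proverbios y cantares}, XXIX)

Traveller, there is no road; the road is made by walking.
\end{minipage}

%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%

The birational geometry of a blow-up of projective space is governed by the hypersurfaces which are singular along the centre. The best behaved blow-ups are those of Fano type, also called log Fano. When the centre consists of general points of $\PP^n$ with $n\ge5$, the blow-up is of Fano type exactly when there are at most $n+3$ points (see \cite{AM}, which builds on work of Mukai and of Castravet and Tevelev). In this paper we find the corresponding bound when the centre is a general linearly normal curve and $n$ is large.

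Let $C$ be a smooth curve of genus $g$ with canonical bundle $K$, and let $\Lambda$ be a line bundle of degree $d\ge3$. The complete linear system $|K\ox\Lambda|$ embeds $C$ in $\PP^n$, where $n=d+g-2$. Let $X$ be the blow-up of $\PP^n$ along $C$, with hyperplane class $H$ and exceptional divisor $E$. The pseudo-effective cone of $X$ is determined by the {\em Waldschmidt constant}
$$\gamma(C)=\inf\{\,a/b\ |\ b>0,\ aH-bE\text{ is effective}\,\}.$$

Thaddeus \cite{Th} identified $X$ with a moduli space of rank $2$ bundles with a section, and obtained a chain of flips of $X$ by varying the stability condition. If $d\ge2g-2$ and $\Lambda$ is general, the anticanonical class is nef and big on one member of the chain, so $X$ is of Fano type. If $d<2g-2$, the chain stops before it reaches the anticanonical class. In \cite[\S1]{Be}, Bertram suggested that further flips should exist in this range. He asked for the value of $\gamma(C)$ when $d<2g-2$, in particular for general $C$ and $\Lambda$, and for the classes $aH-bE$ which contain log canonical divisors. For $n=3$, the curves with weak Fano blow-up were classified by Blanc and Lamy \cite{BL}. We know of no earlier answer to Bertram's questions for general curves of arbitrary genus in any degree $d<2g-2$.

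It is convenient to define $k$ and $\tau$ by
$$k=2g-1-d=3g-3-n,\qquad \gamma(C)=\frac{d+\tau}{d+\tau-2}.$$
Bertram's range is then $k\ge2$, and Thaddeus' chain gives $\tau\ge0$. Our first result determines $\tau$ in the first two degrees of this range, and up to an error $O(k^2/g)$ in the following ones.

\begin{theorem}\label{main1}{\bf [Corollary \ref{cor:lower}, Theorems \ref{thm:upper}, \ref{thm:k=2} and \ref{thm:k=3}]}
Let $C$ be a general curve of genus $g\ge6$, let $\Lambda$ be general and suppose that $2\le k\le g/2$. Then
$$1\le\tau\le1+\frac{k}{\lfloor (g-1)/k\rfloor}.$$
For $k=2$ we have $\tau=1$, and for $k=3$ we have $\tau=\frac{2g}{2g-1}$.
\end{theorem}

The second result shows that Thaddeus' range can be extended by three degrees.

\begin{theorem}\label{main2}{\bf [Theorem \ref{thm:fano}]}
Let $C$ be a Petri curve of genus $g\ge60$ and let $\Lambda$ be general of degree $2g-3$, $2g-4$ or $2g-5$. Then $X$ is of Fano type. In particular $X$ is a Mori dream space.
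\end{theorem}

In large genus no further extension is possible, and we obtain the following classification. A {\em Brill-Noether curve} is a member of the component of the Hilbert scheme of non-degenerate curves which dominates the moduli space of curves. The statement covers special curves, such as canonical ones.

\begin{theorem}\label{main3}{\bf [Theorem \ref{thm:class}]}
Let $n\ge233$ and let $X$ be the blow-up of $\PP^n$ along a general linearly normal Brill-Noether curve of genus $g$. Then $X$ is of Fano type if and only if
$$3g\le n+7.$$
If $3g>n+7$, then $-K_X$ is not even pseudo-effective.
\end{theorem}

The proofs rest on Serre duality, which turns a bundle with one section into a coherent system with $k$ sections. There are two further steps.
\begin{itemize}
\item {\em Restriction to a Prym variety} (section \ref{sec:upper}). Direct images of line bundles from a double cover, as in \cite{BNR}, reduce the upper bound for $\tau$ to a computation in classical Brill-Noether theory. Residual linear series were used by Mustopa \cite{Mu} in a related way to study effective divisors on symmetric products.
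\item {\em Control of singularities} (section \ref{sec:inf}). For $k\le4$ the anticanonical class is nef on a suitable moduli space of coherent systems. We do not know that this space is smooth, but we show that its singularities are canonical by estimating the ranks of the quadratic parts of its local equations.
\end{itemize}

We do not find the exact value of $\tau$ for $k\ge4$, nor do we decide whether $X$ can be a Mori dream space when $3g>n+7$. The bound $n\ge233$ comes from the method (see Remark \ref{rem:small}).

We work over $\CC$ and always assume $n\ge3$. A normal projective variety $Y$ is {\em of Fano type} if $-(K_Y+\Delta)$ is ample for some effective $\QQ$-divisor $\Delta$ with $(Y,\Delta)$ klt. Equivalently, $-K_Y$ is big and there is a klt pair $(Y,\Delta)$ with $K_Y+\Delta\sim_\QQ0$. The projection $C\times T\to T$ is denoted by $\pr$, and $x_+$ means $\max(x,0)$.

%%%%%%%%%%%%%%%%%%%%%%%
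\section{Pairs, coherent systems and divisor classes}\label{sec:basic}
%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Petri curves}
We call $C$ a {\em Petri curve} if multiplication $H^0(A)\ox H^0(K\ox A^{-1})\to H^0(K)$ is injective for all line bundles $A$. The general curve has this property. On a Petri curve the varieties $G^r_e$ of linear series are smooth of the expected dimension \cite{ACGH}, and $h^0(A)h^1(A)\le g$. It follows that
\begin{equation}\label{eq:h0}
h^0(A)\le(\deg A-g+1)_++\sqrt g
\end{equation}
and that
\begin{equation}\label{eq:deg}
h^0(A)\ge r+1\quad\Longrightarrow\quad \deg A\ge\frac{rg}{r+1}+r.
\end{equation}

\subsection{Stable pairs and the blow-up}\label{subsec:pairs}
A {\em pair} $(F,s)$ consists of a rank $2$ bundle $F$ with $\det F\cong\Lambda$ and a non-zero section $s$. Note that $\chi(F)=1-k$. A family of pairs over $T$ is given by a bundle $\cF$ on $C\times T$ with $\det\cF\cong\Lambda\boxtimes\delta$, a line bundle $\cS$ on $T$ and a map $\pr^*\cS\to\cF$ which is non-zero on every fibre. We define classes in $\Pic(T)\ox\QQ$ by
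$$\theta=-c_1(R\pr_*\cF)+\frac{\chi(F)}2\,\delta,\qquad \sigma=\frac12\,\delta-c_1(\cS).$$
They do not change when the family is twisted by a line bundle on $T$. By Grothendieck-Riemann-Roch, $\theta=\pr_*\big(c_2(\cF)-\frac14c_1(\cF)^2\big)$. For families of semistable bundles, $\theta$ is pulled back from an ample class on the moduli space $\SU(\Lambda)$ of such bundles \cite{DN}.

We need the following facts from \cite[\S\S1, 3 and 5]{Th}. See \cite[\S2]{Be} for a summary which includes $g=0,1$.
\begin{itemize}
\item There are smooth projective fine moduli spaces of pairs $X_1,X_2,\dots$, with $X_1=X$. They agree, together with their universal families, outside subsets of codimension at least $2$.
\item A point of $X-E$ is an extension of $\Lambda$ by $\cO$, with class in $H^1(\Lambda^{-1})$ given up to a scalar. The fibre of $E$ over $p\in C$ consists of the non-trivial extensions of $\Lambda(-p)$ by $\cO(p)$. If $(F,s)\in X$, no non-zero endomorphism of $F$ kills $s$.
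\item Let $g\ge2$ and let $X'$ be the last of the $X_i$. Every pair in $X'$ has $F$ semistable, and every pair with $F$ stable lies in $X'$.
\item On $X$ we have $2\theta=dH-(d-2)E$ and $2\sigma=E-H$.
\item For $2-d\le t\le0$, the class $\theta-t\sigma$ is nef on some $X_i$. (If $g=0$ and $d$ is odd, one must assume $t\le-1$.)
\end{itemize}
Thus
$$\theta-t\sigma=\frac{d+t}2\,H-\frac{d+t-2}2\,E,$$
so that $\tau$ is the largest $t$ for which $\theta-t\sigma$ is pseudo-effective. Moreover
\begin{equation}\label{eq:KX}
-K_X=(n+1)H-(n-2)E=3\Big(\theta-\frac{k-1}3\,\sigma\Big).
\end{equation}

\subsection{Coherent systems}\label{subsec:coh}
A {\em coherent system} $(R,V)$ of type $(2,e,k)$ is a rank $2$ bundle $R$ of degree $e$ with a $k$-dimensional subspace $V\subset H^0(R)$. For $\alpha>0$ it is $\alpha$-{\em semistable} if
\begin{equation}\label{eq:stab}
(e-2\deg A_0)+\alpha\,(k-2\dim V_0)\ge0
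\end{equation}
for every line subbundle $A_0\subset R$, where $V_0=V\cap H^0(A_0)$. It is $\alpha$-{\em stable} if the inequality is always strict. We write $G(\alpha;2,e,k)$ for the moduli space of $\alpha$-stable systems \cite{KN,LeP}.

We use the following results from \cite[\S\S2--4]{BGMN}. Stability changes only at finitely many critical values of $\alpha$. Away from these, the moduli space is projective if $e$ or $k$ is odd. Its Zariski tangent space at $(R,V)$ has dimension
\begin{equation}\label{eq:tangent}
4g-3-k(k-\chi(R))+\dim\Ker\mu,
\end{equation}
where $\mu:V\ox H^0(R^*\ox K)\to H^0(\End R\ox K)$ is the Petri map. If $N$ is the kernel of $V\ox\cO\to R$, then
$$\Ker\mu=\Hom(N^*,R^*\ox K).$$
By the {\em rank} of an element of $\Ker\mu$ we mean the generic rank of this homomorphism.

For a family $(\cR,\cV)$ over $T$ with fixed determinant, say $\det\cR\cong M\boxtimes\delta$, we define $\theta$ as in section \ref{subsec:pairs}, with $\cR$ in place of $\cF$, and put
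$$y=\frac k2\,\delta-c_1(\cV).$$
These classes are unchanged by twisting, so they give $\QQ$-Cartier classes on the moduli spaces of stable systems with fixed determinant.

\begin{lemma}\label{lem:nef}
For a family of $\alpha$-semistable systems with fixed determinant over a smooth projective curve $T$, we have $\deg(\theta+\alpha y)\ge0$.
\end{lemma}

\begin{proof}
Write $\cR_x$ for the restriction of $\cR$ to $\{x\}\times T$. Evaluation at sufficiently many general points embeds $\cV$ in $\bigoplus\cR_{x_i}$. If $\cR_x$ is semistable for general $x$, this gives $\deg y\ge0$, while $\deg\theta\ge0$ by Bogomolov's inequality.

Otherwise there is an exact sequence $0\to\cA\to\cR\to\cA'\ox I_Z\to0$, where $Z$ is finite and the line bundles $\cA$, $\cA'$ have degrees $\frac12\deg\delta\pm t$ on $\{x\}\times T$, with $t>0$. Let $a$ be the degree of $\cA$ on the fibres of $\pr$. The Hodge index theorem gives
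$$\deg\theta\ge-\tfrac14\big(c_1(\cA)-c_1(\cA')\big)^2\ge t(e-2a).$$
Let $\cV_0$ be the kernel of $\cV\to\pr_*\cA'$, and let $k_0$ be its rank. Then $\cV_0$ embeds in $\bigoplus\cA_{x_i}$ and $\cV/\cV_0$ embeds in $\bigoplus\cA'_{x_i}$, so $\deg y\ge t(k-2k_0)$. Now apply (\ref{eq:stab}) to the general member of the family.
\end{proof}

\begin{definition}
A {\em subpencil} of $(R,V)$ is a line subbundle $A_0\subset R$ with $\dim V_0\ge2$.
\end{definition}

\begin{lemma}\label{lem:plucker}
Consider a family of coherent systems with determinant $M$ and $k\ge2$ over an irreducible base, and suppose that the general member has no subpencil. Then a positive multiple of $y$ has a non-zero section. If $k\ge3$, the sections of multiples of $y$ separate non-isomorphic members which have no subpencil and are generated by $V$.
\end{lemma}

\begin{proof}
An $\SL(V)$-invariant of degree $a$ in the tensor $\omega:\bigwedge^2V\to H^0(M)$ gives a section of a line bundle of class $\frac{2a}ky$. If there is no subpencil, $\omega$ does not vanish on any non-zero decomposable element. Consider a non-trivial one-parameter subgroup of $\SL(V)$ with weights $r_1\le\dots\le r_k$. Then $r_1+r_2\le0\le r_{k-1}+r_k$, with strict inequalities if $k\ge3$. By the Hilbert-Mumford criterion, $\omega$ is semistable, and it is stable if $k\ge3$. Invariants separate stable orbits. Finally, if $V$ generates $R$, then $\omega$ determines the corresponding map from $C$ to the Grassmannian, and hence $(R,V)$.
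\end{proof}

\begin{lemma}\label{lem:rank1}
Let $C$ be a Petri curve and let $P\in\Ker\mu$ have rank $1$. Then $(R,V)$ has a subpencil $A_0$ such that $P\in V_0\ox H^0(B)$, where $B=K\ox(R/A_0)^{-1}$. If $\dim V_0=2$ and $D_0$ is the base divisor of $V_0$ in $A_0$, then
$$\Ker\mu\cap\big(V_0\ox H^0(B)\big)\cong H^0\big(K\ox(\det R)^{-1}(D_0)\big).$$
\end{lemma}

\begin{proof}
The saturation of the image of $P$ in $R^*\ox K$ has the form $B=K\ox(R/A_0)^{-1}$ for a line subbundle $A_0$. The image of $P$ in $H^0(R/A_0)\ox H^0(B)$ is killed by the Petri map of $R/A_0$, so it is zero. Hence $P$ lies in the kernel of $V_0\ox H^0(B)\to H^0(A_0\ox B)$, which forces $\dim V_0\ge2$. The last statement is the base point free pencil trick.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%
\section{The residual coherent system}\label{sec:residual}
%%%%%%%%%%%%%%%%%%%%%%%

In this section $C$ is a Petri curve, $\Lambda$ is general and $1\le k\le g/2$. Put $M=K^2\ox\Lambda^{-1}$. This is a general line bundle of degree $2g-3+k$.

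\begin{definition}
Let $(F,s)$ be a pair with $h^0(F)=1$. Its {\em residual system} is $(R,V)=(F^*\ox K,\,H^0(F^*\ox K))$.
\end{definition}

Here $\det R\cong M$, $\chi(R)=k-1$ and $\dim V=k$, and the residual system determines the pair. For a family of such pairs we have $\cS=\pr_*\cF$ and $\cV=(R^1\pr_*\cF)^*$. It follows that $\cF$ and $\cR$ define the same class $\theta$, and that
\begin{equation}\label{eq:y}
y=\theta-\sigma.
\end{equation}

\begin{proposition}\label{prop:open}
There is an open set $X^\circ\subset X$, with complement of codimension at least $2$, on which $F$ is semistable, $h^0(F)=1$ and the residual system has no subpencil.
\end{proposition}

\begin{proof}
Semistability holds on the common open subset of $X$ and $X'$.

Let $F$ be the extension of $\Lambda$ by $\cO$ with class $\xi$. Then $h^0(F)\ge2$ if and only if $u\xi=0$ in $H^1(\cO)$ for some non-zero $u\in H^0(\Lambda)$. For fixed $u$ this imposes $g$ independent conditions on $\xi$, and $h^0(\Lambda)=g-k$. So this locus has codimension at least $k+1$ in $\PP^n$. The same count for extensions of $\Lambda(-p)$ by $\cO(p)$ shows that $h^0(F)=1$ at a general point of $E$.

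Suppose now that $h^0(F)=1$. Since no non-zero endomorphism kills $s$, the bundles $F$ and $R$ are simple. If $A_0$ is a subpencil of degree $a$, then $\Hom(R/A_0,A_0)=0$, so the extensions of $M\ox A_0^{-1}$ by $A_0$ form a vector space of dimension $\deg M-2a+g-1$. As $A_0$ depends on at most $2a-g-2$ parameters, $R$ depends on at most
$$\deg M-4=n-(g+4-2k)\le n-4$$
parameters.
\end{proof}

\begin{corollary}\label{cor:lower}
If $2\le k\le g/2$, then $\tau\ge1$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:plucker} on $X^\circ$ and use (\ref{eq:y}).
\end{proof}

We write $\bar R$ for the image of $V\ox\cO\to R$.

\begin{lemma}\label{lem:generated}
Let $k=3$ or $4$ and $b\ge1$. The locus in $X^\circ$ where $R/\bar R$ has length $b$ has codimension at least $b$ if $k=3$, and at least $2$ if $k=4$.
\end{lemma}

\begin{proof}
We count parameters with $M$ varying. The system $(\bar R,V)$ has no subpencil, so it is $\alpha$-stable for large $\alpha$. By (\ref{eq:tangent}) it depends on at most $n+g-kb+\bar o$ parameters, where $\bar o=\dim\Hom(N^*,\bar R^*\ox K)$. By Lemma \ref{lem:rank1}, this space of homomorphisms has no element of rank $1$. For $k=3$ it is therefore zero. For $k=4$, the determinant maps it to the sections of the line bundle $K^2\ox(\det\bar R)^{-2}$ of degree $2b-6$, and the fibre over $0$ is a point. Hence $\bar o\le(2b-5)_+$.

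Given $\bar R$, the bundle $R$ depends on at most $2b$ parameters. Fixing a general determinant lowers the total by $g$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%
\section{An upper bound for $\tau$}\label{sec:upper}
%%%%%%%%%%%%%%%%%%%%%%%

\begin{theorem}\label{thm:upper}
Let $C$ and $\Lambda$ be general and suppose that $1\le k\le g-3$. If $w$ is a positive integer with $kw\le g-1$, then $\tau\le1+k/w$.
\end{theorem}

The proof occupies the rest of this section.

\subsection{Linear series on a double cover}
Let $\pi:\tC\to C$ be a general double cover with two branch points, so that $\tC$ has genus $2g$. Since $C$ is general, $\tC$ is a Petri curve (\cite{DL}, see also \cite{Bud}). For a line bundle $L$ on $\tC$ we have $\det\pi_*L\cong\Nm L\ox\det\pi_*\cO_{\tC}$. Hence
$$\Pi=\{L\in\Pic^{d+1}(\tC)\ |\ \det\pi_*L\cong\Lambda\}$$
is a general fibre of the norm map, and has dimension $g$.

Let $\cL$ be a Poincar\'e bundle on $\tC\times\Pi$ which is numerically trivial on each $\{q\}\times\Pi$, and let $\cF$ be its direct image on $C\times\Pi$. Then $\delta$ is numerically trivial, and $\theta$ is numerically the restriction to $\Pi$ of the theta class of $\tC$.

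Let $W$ be the variety of pairs $(L,V)$, where $L\in\Pi$ and $V$ is a $k$-dimensional subspace of $H^0(K_{\tC}\ox L^{-1})$. By the Petri property and generic smoothness, $W$ is smooth and projective of pure dimension $g-k$. Let $\cV$ be the tautological bundle on $W$ and put $y=c_1(\cV^*)$. Let $W^\circ\subset W$ be the open set where $h^0(L)=1$ and $\pi_*L$ is stable.

\begin{lemma}\label{lem:W}
The complement of $W^\circ$ has codimension at least $2$.
\end{lemma}

\begin{proof}
The locus $h^0(L)=j$ has codimension at least $j(j+k-1)$ in $\Pi$, and the fibres of $W$ over it have dimension $k(j-1)$. Its inverse image therefore has codimension at least $j(j-1)$ in $W$.

If $\pi_*L$ has a line subbundle $A$ of degree at least $d/2$, then $L\cong\pi^*A(D)$ with $D$ effective of degree at most $1$. Such $L$ depend on at most $g+1$ parameters. They meet the general fibre $\Pi$ in dimension at most $1$, and $1\le g-k-2$.
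\end{proof}

\subsection{Restriction of effective divisors}
The bundles $\pi_*L$ form a small subvariety of $X'$, which may well lie inside a given divisor. The next result gets round this difficulty.

\begin{proposition}\label{prop:restrict}
If a positive multiple of $\theta-t\sigma$ is effective on $X$, then $(1-t)\theta+ty$ is numerically equivalent to an effective $\QQ$-divisor on $W$.
\end{proposition}

\begin{proof}
Let $\Sigma\subset\SU(\Lambda)$ be the locus of stable bundles with $h^0=1$, with its determinantal structure. It is smooth of codimension $k$, and is isomorphic to an open subset of $X'$. Direct image defines a morphism $f:W^\circ\to\Sigma$.

We can identify $W^\circ$ with the scheme-theoretic inverse image of $\Sigma$ in $\Pi$. This is also smooth of codimension $k$, so its conormal bundle is the pull-back of that of $\Sigma$. Comparing the two conormal sequences, we obtain
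$$\cK:=\Ker\big(f^*\Omega_\Sigma\to\Omega_{W^\circ}\big)\cong\Ker\big(f^*\Omega_{\SU(\Lambda)}\to\Omega_\Pi|_{W^\circ}\big).$$
Now $f^*\Omega_{\SU(\Lambda)}\subset\pr_*(\End\cF\ox K)$. Evaluation at $2g-1$ points $x_i$, none of them a branch point, embeds this sheaf in $\bigoplus\End\cF_{x_i}$. Each $\cF_{x_i}$ is a sum of two numerically trivial line bundles on $\Pi$. Hence, wherever $\cK$ is locally free, each $\Sym^j\cK$ embeds in a direct sum of numerically trivial line bundles pulled back from $\Pi$.

By hypothesis there is a non-zero section $u$ of a line bundle $\cA$ on $\Sigma$ whose class is a positive multiple of $\theta-t\sigma$. We treat each component $W_1$ of $W^\circ$ separately. Let $j$ be the order of vanishing of $u$ at a general point of $f(W_1)$. Then $u$ vanishes to order at least $j$ at every point of $f(W_1)$, so its $j$-th derivative is a well defined non-zero section of $f^*(\cA\ox\Sym^j\Omega_\Sigma)$ on $W_1$.

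At a general point, this derivative lies in the $j$-th symmetric power of the conormal space of $f(W_1)$, and this conormal space is the fibre of $\cK$. Outside a subset of codimension $2$, the sheaf $\cK$ is a subbundle of $f^*\Omega_\Sigma$, and there the derivative is a section of $f^*\cA\ox\Sym^j\cK$. Projecting to a suitable summand, we get a non-zero section of a numerically trivial twist of $f^*\cA$. By Lemma \ref{lem:W} and (\ref{eq:y}), the closure of its divisor in $W$ has the required class.
\end{proof}

\subsection{The numerical computation}
Evaluation at sufficiently many points of $\tC$ makes $\cV$ a subbundle of a direct sum of numerically trivial line bundles. So $\cV^*$ is nef. By the theorem of Fulton and Lazarsfeld \cite{FL}, its Schur classes $s_\lambda(\cV^*)$ are non-negative on effective cycles. Here $\lambda$ is a partition with at most $k$ parts, and $s_{(1^k)}=c_k$.

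We have $\operatorname{ch}(R\pr_*\cL)=1-k-\theta$. The formula for the Chern numbers of a kernel bundle (\cite{HT}, compare \cite[Chapter VII]{ACGH}) shows that the push-forward of $s_\lambda(\cV^*)\cap[W]$ to $\Pi$ is
$$\det\left(\frac{\theta^{\lambda_i+1-i+j}}{(\lambda_i+1-i+j)!}\right)_{1\le i,j\le k}=\frac{\theta^{|\lambda|+k}}{h(\lambda_1+1,\dots,\lambda_k+1)},$$
where $h(\cdot)$ denotes the product of the hook lengths of a partition.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Take $\lambda=((w-1)^k)$ and consider the curve class
$$\zeta=s_\lambda(\cV^*)\,\theta^{g-kw-1}\cap[W].$$
It is non-negative on effective divisors, and $\theta\cdot\zeta=\theta^g/h(w^k)>0$. By Pieri's rule, $y\,s_\lambda(\cV^*)=s_{(w,(w-1)^{k-1})}(\cV^*)$.

Adding a box to the first row of the rectangle $(w^k)$ changes the hook lengths $k,\dots,k+w-1$ of that row to $k+1,\dots,k+w$. The new box has hook length $1$ and the other hooks do not change. Therefore
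$$\frac{y\cdot\zeta}{\theta\cdot\zeta}=\frac{h(w^k)}{h(w+1,w^{k-1})}=\frac k{k+w}.$$
If a multiple of $\theta-t\sigma$ is effective, Proposition \ref{prop:restrict} gives $1-t+\frac{tk}{k+w}\ge0$. This says that $t\le1+k/w$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%
\section{The effective cone for $k=2$ and $k=3$}\label{sec:exact}
%%%%%%%%%%%%%%%%%%%%%%%

In this section $C$ is a Petri curve of genus $g\ge6$ and $\Lambda$ is general.

\begin{theorem}\label{thm:k=2}
If $d=2g-3$, then $\tau=1$, that is, $\gamma(C)=\frac{g-1}{g-2}$.
\end{theorem}

\begin{proof}
By Corollary \ref{cor:lower}, it is enough to find a curve through a general point of $X'$ on which $\theta$ and $\sigma$ both have degree $1$.

For $(F,s)\in X^\circ$, the residual system exhibits $F$ as a subsheaf of $V^*\ox K\cong K^{\oplus2}$ of colength $2g-1$. The Quot scheme of such subsheaves is irreducible of dimension $4g-2$. So those with determinant $\Lambda$ form a scheme of dimension $3g-2=n+3$, and the choice of a basis of $V$ accounts for the three extra parameters. It follows that a general $F$ consists of the local sections of $K^{\oplus2}$ whose values at general points $p_1,\dots,p_{2g-1}$ lie in general lines $\ell_1,\dots,\ell_{2g-1}$.

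Let $F_0\supset F$ be defined by omitting the condition at $p_1$. Counting conditions gives $h^0(F_0)\ge2$. By specialising the lines, we can degenerate $F_0(-p_1)$ to
$$K(-p_1-p_2-\dots-p_g)\oplus K(-p_1-p_{g+1}-\dots-p_{2g-1}),$$
which has no sections. Hence $H^0(F_0)$ maps isomorphically to the fibre of $F_0$ at $p_1$. Letting $\ell_1$ vary, we obtain a family of pairs over $\PP^1$ with $\delta=0$, $\cS=\cO(-1)$ and $\deg R\pr_*\cF=-1$. So $\deg\theta=\deg\sigma=1$.

It remains to check that all the bundles in this family are stable. If one is not, then $F$ has a line subbundle of degree at least $g-2$. Stable bundles with this property depend on at most $2g-1<n$ parameters, so a general $F$ has no such subbundle.
\end{proof}

For $k=3$ we use the dual span construction (see \cite{Bu} and \cite[\S5.4]{BGMN}).

\begin{theorem}\label{thm:k=3}
If $d=2g-4$, then $\tau=\frac{2g}{2g-1}$, that is, $\gamma(C)=\frac{2(g-1)^2}{2g^2-6g+3}$.
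\end{theorem}

\begin{proof}
Let $U\subset X^\circ$ be the open set where $V$ generates $R$. It is non-empty by Lemma \ref{lem:generated}. At a point of $U$ we have an exact sequence
\begin{equation}\label{eq:span}
0\lra M^{-1}\lra V\ox\cO\lra R\lra0,
\end{equation}
and $V^*\to H^0(M)$ is injective because there is no subpencil. This gives an injective morphism $U\to\Gr(3,H^0(M))$. Both varieties are smooth of dimension $3g-6$, so it is an open immersion.

By Lemma \ref{lem:generated}, $R/\bar R$ has length $1$ at a general point of any divisor contained in $X-U$. Such a system is determined by a point $p\in C$, a net in $|M(-p)|$ and a point of $\PP^1$. These data form an irreducible family of dimension $n-1$. Hence the number $c$ of prime divisors in $X-U$ is at most $1$.

Let $c'$ be the number of prime divisors in $\Gr(3,H^0(M))-U$. We can compute the rank of $\Pic U$ minus the rank of $\cO(U)^*/\CC^*$ in either compactification, and this gives $2-c=1-c'$. So $c=1$ and $c'=0$.

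It follows that a general line of the Grassmannian lies in $U$. These lines cover a dense subset of $X$ and miss the divisor in $X-U$. Their class therefore defines a boundary ray of the effective cone. On such a line, (\ref{eq:span}) defines a family with $\deg\cV=\deg\delta=1$ and $\deg R\pr_*\cR=1-g$. Thus $\deg y=\frac12$, $\deg\theta=g$ and $\deg\sigma=g-\frac12$, and the result follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%
\section{Infinitesimal study for $k\le4$}\label{sec:inf}
%%%%%%%%%%%%%%%%%%%%%%%

\subsection{A criterion for rational singularities}
The following lemma is closely related to the theory of minimal exponents of complete intersections \cite{CDMO}. We give a direct proof.

\begin{lemma}\label{lem:hessian}
Let $f_1,\dots,f_o$ be functions on a smooth variety which vanish at a point $z$. Suppose that every non-trivial linear combination of the $f_i$ has, at $z$, either non-zero differential or Hessian of rank greater than $2o$. Then near $z$ the $f_i$ define a complete intersection of codimension $o$ with rational singularities.
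\end{lemma}

\begin{proof}
We use induction on the dimension $m$ of the variety. There is nothing to prove if $o=0$. If some combination has non-zero differential, we restrict to the smooth hypersurface which it defines. This lowers $o$ by $1$ and the ranks of the Hessians by at most $2$, so the hypothesis is preserved.

Otherwise $m>2o$. Let $Z_0\subset\CC^m$ be the cone defined by the quadratic terms of the $f_i$. Take a non-zero $x\in Z_0$ and an affine hyperplane through $x$ not containing $0$. Suppose that the restriction to this hyperplane of a combination $q$ of the quadrics is singular at $x$. Since $q(x)=0$, the vector $x$ lies in the kernel of $q$, and so the Hessian of the restriction has the same rank as $q$.

By induction, $Z_0-\{0\}$ has codimension $o$ and rational singularities. Hence $Z_0$ is a normal graded complete intersection with $a$-invariant $2o-m<0$. It has rational singularities by the criterion of Flenner and Watanabe \cite{Fl,Wa}. The zero scheme of the $f_i$ degenerates flatly to $Z_0$, and rational singularities are preserved under deformation \cite{El}.
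\end{proof}

We now translate this into the language of coherent systems. For $P\in\Ker\mu$, let $T_P$ be the space of tangent vectors to $G(\alpha;2,e,k)$ at $(R,V)$ along which $P$ extends to first order as an element of the kernel of the Petri map.

\begin{corollary}\label{cor:criterion}
Let $o=\dim\Ker\mu$. Suppose that $T_P$ has codimension greater than $2o$ in the Zariski tangent space for every non-zero $P\in\Ker\mu$. Then, at $(R,V)$, the moduli space is a local complete intersection of dimension $4g-3-k(k-\chi(R))$ with rational singularities.
\end{corollary}

\begin{proof}
Choose a family $\cR$ containing $R$, with smooth base and surjective Kodaira-Spencer map. Let $\cK^0\to\cK^1$ be a complex of vector bundles representing $R\pr_*\cR$. The zero scheme of $\cV\to\cK^1$ in $\Gr(k,\cK^0)$ is smooth over the moduli space near our point. The cokernel of the derivative of this section is the cokernel of
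$$R^1\pr_*\End\cR\lra\cV^*\ox R^1\pr_*\cR.$$
By Serre duality, its dual after any base change is the kernel of the Petri map.

After eliminating the equations with independent differentials, we are left with $o$ equations without linear terms. Their linear combinations are indexed by $P\in\Ker\mu$. The linear relation $P$ between their differentials extends along a tangent vector $v$ if and only if $v$ lies in the kernel of the Hessian of the corresponding combination. So this Hessian has rank $\codim T_P$, and Lemma \ref{lem:hessian} applies.
\end{proof}

\subsection{The singularities of the moduli spaces}
Let $G_M(\alpha)$ denote the fibre over $M$ of the determinant map on $G(\alpha;2,2g-3+k,k)$.

\begin{proposition}\label{prop:sing}
Let $C$ be a Petri curve of genus $g\ge60$, let $k\in\{2,3,4\}$ and let $\alpha>0$. If $k=4$, assume that $\alpha$ exceeds all the critical values. Then, for general $M$, the space $G_M(\alpha)$ is a local complete intersection of pure dimension $n$ with canonical singularities.
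\end{proposition}

\begin{proof}
Put $\eta=M\ox K^{-1}$, which has degree $k-1$. As $M$ is general, we may assume:
\begin{equation}\label{eq:eta}
\text{if $\eta$ or $\eta^2$ is $\cO(D_0-D_1)$ with $D_0,D_1\ge0$, then }\deg D_0+\deg D_1\ge g.
\end{equation}
We shall check the hypothesis of Corollary \ref{cor:criterion} at every $(R,V)$ whose determinant satisfies (\ref{eq:eta}). This is enough. Indeed, a general fibre of the determinant map is then a local complete intersection with rational singularities, and Gorenstein rational singularities are canonical.

Write $F=R^*\ox K$ and let $P\in\Ker\mu$ be non-zero. Note that, if $k=4$, stability gives $\dim V_0\le2$ for every line subbundle. There are three cases.

\medskip\noindent(i) {\em $V\subset H^0(A_0)$ for a line subbundle $A_0$.} Then $k\le3$, and $\deg A_0\le g-1$ by (\ref{eq:stab}). We have an exact sequence
$$0\lra B\lra F\lra K\ox A_0^{-1}\lra0$$
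with $\deg B\le g-2$. By the Petri property, $H^0(N\ox K\ox A_0^{-1})=0$, so $\Ker\mu=H^0(N\ox B)$. Since $N$ embeds in $\cO^{\oplus(k-1)}$, we get $o\le2\sqrt g$ from (\ref{eq:h0}).

Keep $(A_0,V)$ fixed and deform the line bundle $R/A_0$ in a direction $\xi\in H^1(\cO)$, lifting the extension class. Then $P$ extends if and only if $\xi$ lies in the kernel of the map $H^1(\cO)\to H^1(N\ox B)$ induced by $P$. This kernel has dimension $h^0(Q)-o+1$, where $Q$ is the cokernel of $P:\cO\to N\ox B$.

Let $D$ be the zero divisor of $P$. The line bundle $B(-D)$ is generated by $V^*$, and it is non-trivial because $H^0(N)=0$. So $\deg D\le g/2$ by (\ref{eq:deg}). The torsion of $Q$ has length $\deg D$. If $k=2$, this is all of $Q$. If $k=3$, then $\deg N\le-2g/3$ by (\ref{eq:deg}), and $Q$ modulo torsion is a line bundle of degree at most $4g/3-4-\deg D$. In both cases (\ref{eq:h0}) gives $h^0(Q)\le g/2+\sqrt g$. Hence
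$$\codim T_P\ge\frac g2-\sqrt g+o-1>2o,$$
since $g/2-1>3\sqrt g$.

\medskip\noindent(ii) {\em $V$ generically generates $R$ and $P$ has rank $1$.} Let $A_0$ be the subpencil given by Lemma \ref{lem:rank1}. Then $\dim V_0=2$, and $\eta\cong\cO(D_0-D_1)$ with $D_1$ effective. By (\ref{eq:eta}), $2\deg D_0\ge g+k-1$. So by (\ref{eq:deg}),
$$2\deg A_0\ge g+2+2\deg D_0\ge2g+k+1>\deg R.$$
As $k\le4$, this contradicts (\ref{eq:stab}). This case therefore does not occur.

\medskip\noindent(iii) {\em $V$ generically generates $R$ and $P$ has rank $2$.} Then $k=4$. Put $A=\det\bar R=\det N^*$ and $h=h^0(\Lambda\ox A^{-1})$, where $\Lambda=\det F$. By (ii), the determinant $\Hom(N^*,F)\to H^0(\Lambda\ox A^{-1})$ vanishes only at the origin, so $o\le h$.

We first bound $h$. If there is no subpencil, the kernel of $\bigwedge^2V\to H^0(A)$ misses the Pl\"ucker quadric, so $h^0(A)\ge5$ (as in \cite{PR}). If there is a subpencil, $\bar R$ is an extension of two line bundles, each with at least two sections. In both cases (\ref{eq:deg}) gives $\deg A\ge4g/5+4$. Hence $\deg(\Lambda\ox A^{-1})\le6g/5-9$, and the Petri property gives $h(h-g/5+8)\le g$. As $g\ge60$, we conclude that
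\begin{equation}\label{eq:h}
o\le h\le\frac g5-2.
\end{equation}

Now keep $(\bar R,V)$ fixed and move $F$ inside $\bar F=\bar R^*\ox K$. First order deformations of this kind are given by $\psi\in\Hom(F,\bar F/F)$. The element $P$ extends along $\psi$ if and only if $\psi\circ P$ lifts to $\Hom(N^*,\bar F)$. Let $I\subset\Hom(N^*,\bar F/F)$ be the space of all the maps $\psi\circ P$, and let $J$ be its inverse image in $\Hom(N^*,\bar F)$. Then
\begin{equation}\label{eq:codim}
\codim T_P\ge\dim I-(\dim J-o).
\end{equation}

At a point $p\in C$, let $u_1,u_2$ be the exponents of the elementary divisors of $F\subset\bar F$, and let $v_1,v_2$ be those of $P:N^*\to F$. Let $x_p\ge x'_p$ be the two numbers
$$(u_1-v_1)_++(u_2-v_2)_+,\qquad(u_1-v_2)_++(u_2-v_1)_+.$$
Choose a local basis of $\bar F$ adapted to $F$ and a local basis of $N^*$ adapted to $P$. The $(i,j)$ entry of a map $N^*\to\bar F/F$ is then defined modulo order $u_i$, and the map belongs to $I$ if and only if this entry always has order at least $\min(u_i,v_j)$. It follows that $\dim I=\sum_p(x_p+x'_p)$, and that the determinant maps $J$ to the space
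$$H^0\Big(\Lambda\ox A^{-1}\Big(\sum x_p\,p\Big)\Big),$$
which has dimension at most $h+\sum x_p$.

The fibre of this map over $0$ consists of homomorphisms of rank at most $1$. We apply Lemma \ref{lem:rank1} to $(\bar R,V)$. It shows that this fibre is contained in a union of spaces $H^0(K\ox A^{-1}(D_0))$, indexed by points $V_0$ of the four-dimensional variety $\Gr(2,V)$. Here $A(-D_0)$ is a product of two line bundles, each with at least two sections, so it has degree at least $g+2$. By (\ref{eq:h0}), each of these spaces has dimension at most $\sqrt g$. Thus
\begin{equation}\label{eq:J}
\dim J\le h+\sum x_p+\sqrt g+4.
\end{equation}

Finally, $\eta^2=M\ox\Lambda^{-1}$ has degree $6$, and it is the line bundle of the divisor $\sum_p(u_1+u_2-v_1-v_2)\,p$. Since $x'_p\ge(u_1+u_2-v_1-v_2)_+$, condition (\ref{eq:eta}) gives $\sum x'_p\ge g/2+3$. Combining this with (\ref{eq:h}), (\ref{eq:codim}) and (\ref{eq:J}), we obtain
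$$\codim T_P-2o\ \ge\ \frac g2-1-\sqrt g-h-o\ \ge\ \frac g{10}+3-\sqrt g\ >\ 0.\qedhere$$
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%
\section{Applications to the anticanonical class}\label{sec:appl}
%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Blow-ups of Fano type}

\begin{lemma}\label{lem:descend}
Let $Y$ be a projective variety with canonical singularities and with $-K_Y$ nef and big. Suppose that an open subset of $X$ with complement of codimension at least $2$ is isomorphic to an open subset of $Y$. Then $X$ is of Fano type.
\end{lemma}

\begin{proof}
By the base point free theorem there is a klt pair $(Y,\Delta)$ with $K_Y+\Delta\sim_\QQ0$. Let $\Delta_X$ be the transform of $\Delta$ on $X$. Then $K_X+\Delta_X\sim_\QQ0$. On a common resolution, the pull-backs of the two log canonical divisors differ by a $\QQ$-linearly trivial divisor which is exceptional over $X$. They are therefore equal, and $(X,\Delta_X)$ is klt. Moreover $-K_X$ is big, being the transform of $-K_Y$.
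\end{proof}

\begin{theorem}\label{thm:fano}
Let $C$ be a Petri curve of genus $g\ge60$, let $\Lambda$ be general and let $k\in\{2,3,4\}$. Then $X$ is of Fano type. In particular $X$ is a Mori dream space, and the symbolic Rees algebra of the ideal of $C$ is finitely generated.
\end{theorem}

\begin{proof}
For $k=2,3$, put $\alpha_k=\frac{k-1}{4-k}$ and choose $\alpha<\alpha_k$ so that $[\alpha,\alpha_k)$ contains no critical value. For $k=4$, choose $\alpha$ larger than all the critical values. Since one of $k$ and $2g-3+k$ is odd, $G_M(\alpha)$ is projective. By Proposition \ref{prop:sing} it has pure dimension $n$ and canonical singularities.

At a point of $X^\circ$, the bundle $R$ is semistable and there is no subpencil. If $k=2$, then $R$ has odd degree and is stable. In all cases the residual system is $\alpha$-stable. We get an injective morphism from $X^\circ$ to a component $Y$ of $G_M(\alpha)$, and it is an open immersion by Zariski's main theorem. By Lemma \ref{lem:descend}, it remains to show that $-K_Y$ is nef and big.

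At a smooth point of $Y$, the space $G(\alpha;2,2g-3+k,k)$ is smooth of the expected dimension. The exact sequence for its tangent space \cite[\S3]{BGMN} shows that, up to trivial summands, the tangent bundle of the smooth locus of $Y$ has the class
$$-R\pr_*\End\cR+\cV^*\ox R\pr_*\cR-\cV^*\ox\cV$$
in $K$-theory. Since $\chi(R)=k-1$, taking first Chern classes gives
$$-K_Y=(4-k)\,\theta+(k-1)\,y.$$
For $k=2,3$, the points of $Y$ are $\alpha_k$-semistable, so $-K_Y$ is nef by Lemma \ref{lem:nef}. For $k=4$, they are stable for all large values of the parameter. The same lemma then shows that $y$, and hence $-K_Y$, is nef.

If $k=3$ or $4$, then $y$ is big by Lemmas \ref{lem:plucker} and \ref{lem:generated}. This settles $k=4$. For $k=3$ we have $-K_Y=(\theta+\alpha y)+(2-\alpha)y$, which is the sum of a nef class and a big class. If $k=2$, then $\alpha<\frac12$, so $R$ is stable at every point of $Y$. The morphism $Y\to\SU(M)$ is injective on $X^\circ$, so $\theta$ is big. As $y$ is effective by Lemma \ref{lem:plucker}, $-K_Y$ is big here too.

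The last assertions follow from \cite[Corollary 1.3.2]{BCHM}.
\end{proof}

\subsection{Brill-Noether curves}
Suppose that $\rho=g-(n+1)(g-e+n)\ge0$. There is then exactly one component of the Hilbert scheme of smooth non-degenerate curves of degree $e$ and genus $g$ in $\PP^n$ which dominates the moduli space of curves (see \cite{ACGH,EH}). Its general member is linearly normal if and only if $e\le g+n$. If $e=g+n$, it is a general curve embedded by $K\ox\Lambda$ with $\Lambda$ general.

The definition of $\gamma(C)$ makes sense for every smooth curve in $\PP^n$. The anticanonical class of the blow-up fails to be pseudo-effective if and only if
\begin{equation}\label{eq:beyond}
\gamma(C)>\frac{n+1}{n-2}.
\end{equation}

\begin{lemma}\label{lem:semicont}
Let $f_t:C_t\to\PP^n$ be a flat family of maps from projective nodal curves over an irreducible base. Suppose that the general $f_t$ is an embedding of a smooth curve, and that the image of some $f_0$ contains a smooth curve $C'$ satisfying {\rm(\ref{eq:beyond})}. Then the general $C_t$ satisfies {\rm(\ref{eq:beyond})}.
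\end{lemma}

\begin{proof}
Let $a_b(t)$ be the least degree of a hypersurface with multiplicity at least $b$ along $f_t(C_t)$. For fixed $b$ and general $t$, semicontinuity gives $a_b(t)\ge a_b(0)\ge b\,\gamma(C')$. The ideal $I$ of a smooth curve satisfies $I^{(m(b+n-2))}\subset(I^{(b)})^m$ for all $m$ \cite{ELS}. Hence
$$\gamma(C_t)\ge\frac{a_b(t)}{b+n-2}\ge\frac{b}{b+n-2}\,\gamma(C').$$
It is now enough to fix one sufficiently large $b$.
\end{proof}

\begin{theorem}\label{thm:class}
Let $n\ge233$, let $C\subset\PP^n$ be a general Brill-Noether curve of genus $g$ and degree $e\le g+n$, and let $X$ be the blow-up of $\PP^n$ along $C$. The following are equivalent:
\begin{enumerate}
\item[(i)] $X$ is of Fano type;
\item[(ii)] $-K_X$ is pseudo-effective;
\item[(iii)] $3g\le n+7$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii).

Suppose that (iii) holds. Since $\rho\ge0$, we have $e=g+n$, and $k=3g-3-n\le4$. If $k\ge2$, then $g\ge80$ and Theorem \ref{thm:fano} applies. If $k\le1$, then $-K_X$ is nef on one of the $X_i$, by (\ref{eq:KX}) and section \ref{subsec:pairs}. For $k\le0$ it lies in the interior of the union of their nef cones, so it is big. For $k=1$ it equals $3\theta$, which is big because $X'\to\SU(\Lambda)$ is generically injective by Proposition \ref{prop:open}. In both cases Lemma \ref{lem:descend} gives (i).

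It remains to prove (\ref{eq:beyond}) when $3g\ge n+8$. Call $(e,g)$ {\em good} if the general Brill-Noether curve of this degree and genus satisfies (\ref{eq:beyond}). Let $g_1=\lceil(n+8)/3\rceil$, so that $g_1\ge81$. For $(e,g)=(g_1+n,g_1)$ we have $k=5$, $6$ or $7$. Theorem \ref{thm:upper} with $w=16$, $13$ or $11$ respectively gives
$$\tau\le\frac{21}{16}<\frac43,\qquad\tau\le\frac{19}{13}<\frac53,\qquad\tau\le\frac{18}{11}<2.$$
So $\tau<(k-1)/3$, and $(g_1+n,g_1)$ is good by (\ref{eq:KX}).

Next we treat canonical curves. Let $C'$ be a general curve of degree $g_1+n$ and genus $g_1$, embedded by $K\ox\Lambda$. Attach a copy of $\PP^1$ to $C'$ along a reduced divisor of $|\Lambda|$. The result is a stable curve of genus $g_1+d-1=n+1$. Its dualising sheaf is globally generated, and its canonical map restricts to the given embedding of $C'$. Smoothing this curve and applying Lemma \ref{lem:semicont}, we see that $(2n,n+1)$ is good.

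Finally we use two standard degenerations (compare \cite{Se}). Let $C'$ be general of a good type $(e,g)$. By the Petri property, $H^1(T_{\PP^n}|_{C'})=0$. Attach to $C'$ either a line through $2$ general points of $C'$, or a rational normal curve through $n+2$ general points of $C'$. On the new component, $T_{\PP^n}$ restricts to $\cO(2)\oplus\cO(1)^{\oplus(n-1)}$ or to $\cO(n+1)^{\oplus n}$ respectively. In both cases the pull-back of $T_{\PP^n}$ to the nodal curve has $H^1=0$. So the map extends to every deformation of the nodal curve, and is a limit of general Brill-Noether curves. By Lemma \ref{lem:semicont}, $(e+1,g+1)$ and $(e+n,g+n+1)$ are good.

Starting from $(g_1+n,g_1)$, the first operation reaches every type with $e=g+n$ and $g\ge g_1$. Starting from $(2n,n+1)$, the two operations together reach every type with $e<g+n$ and $\rho\ge0$. This completes the proof.
\end{proof}

\begin{remark}\label{rem:small}
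The bound $n\ge233$ comes from the requirement $kw\le g-1$ with $k=5$ and $w=16$. The statement cannot hold unchanged for all $n$, since the blow-up of $\PP^3$ along a general curve of degree $9$ and genus $6$ is weak Fano \cite{BL}. A natural guess for non-special curves is that $X$ is of Fano type if and only if
$$3(n-2)(g-1)<(n+1)^2.$$
For $n=3$ this says that $(-K_X)^3>0$, and for $n\ge11$ it is equivalent to $3g\le n+7$. We have not proved it for $n<233$.
\end{remark}

\end{document}
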